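\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\n}{\mathbf n}

\begin{document}

\title[Dense Gauss orbits in minimal sets]{Dense Gauss orbits\\ in minimal $\times a$-invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman has asked whether closed subsets of the circle invariant under multiplication by $a$ contain points with dense orbit under the Gauss map. We show that the answer is negative even for infinite minimal sets, and find the exact threshold in terms of complexity. If such a set has at most $n+O(1)$ blocks of length $n$, then every point in it has countable Gauss orbit closure, while any unbounded excess over $n$ permits dense orbits. In general, a minimal set contains a point with dense Gauss orbit exactly when the continued fractions of its points show exponentially many words over some finite alphabet. The proof of this criterion uses measure rigidity and a uniform bound on the mass in the cusp.
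\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\ge2$. An {\bf $a$-set} is a non-empty closed subset of $\TT=\RR/\ZZ$ mapped into itself by $T_a(x)=ax$. A principle going back to Furstenberg~\cite{Fu} predicts that the irrational points of a small $a$-set look complicated in any unrelated numeration system. For a base $b$ multiplicatively independent of $a$, this is supported in positive entropy by the theorem of Host~\cite{Host}. Recently Hochman~\cite{Ho} removed the entropy assumption as far as density is concerned: almost every point for a non-atomic ergodic $T_a$-invariant measure has a dense $T_b$-orbit, and every infinite minimal $a$-set contains such a point.

For continued fractions the corresponding map is the Gauss map $G(x)=\{1/x\}$. Call an irrational $x\in(0,1)$ {\bf Gauss-transitive} if its $G$-orbit is dense, that is, if every finite word of positive integers occurs among its partial quotients. Gauss-transitive points were found in $a$-sets of positive dimension by Einsiedler, Fishman and Shapira~\cite{EFS}, and Simmons and Weiss~\cite{SW} proved equidistribution for typical points of self-similar sets. Hochman~\cite[Problem~1.8]{Ho} points out that nothing of the kind is known in dimension zero, and asks whether an $a$-set contains a Gauss-transitive point. Sets of rationals such as $\{0\}\cup\{a^{-n}:n\ge1\}$ have to be excluded. The substance of the problem lies with the sets covered by his theorem: those that are infinite and minimal, or carry a non-atomic invariant measure.

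We answer this question in the negative, determine how small a minimal set must be for its size alone to rule out Gauss-transitive points, and give a criterion for their existence which applies to every infinite minimal $a$-set.

An $a$-set is {\bf minimal} if it contains no smaller $a$-set. An infinite minimal $a$-set $X$ contains no rational point, so each $x\in X$, viewed in $(0,1)$, has unique expansions
\[
 x=\sum_{j\ge1}s_ja^{-j}=[0;c_1,c_2,\dots].
\]
We write $p_j/q_j$ for the convergents, and $c_j(x)$ when the point needs to be named. The {\bf complexity} $p_X(n)$ is the number of different blocks of $n$ consecutive base $a$ digits occurring in points of $X$. By the Morse--Hedlund theorem $p_X(n)\ge n+1$.

\begin{exam}
The middle-third Cantor set is a $3$-set. Almost every point in it, for the natural measure, is Gauss-transitive~\cite{EFS}.
\end{exam}

\begin{exam}\label{e:sturm}
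For an irrational $\theta\in(0,1)$, let $X_\theta$ be the closure of the set of numbers with base $a$ digits
\[
 s_j=\lfloor (j+1)\theta+\rho\rfloor-\lfloor j\theta+\rho\rfloor,\qquad \rho\in\RR .
\]
This {\bf Sturmian} $a$-set is infinite and minimal, has complexity $n+1$, and supports a non-atomic invariant measure. By~\cite{Ho}, almost every point in it has a dense $T_b$-orbit for every $b$ multiplicatively independent of $a$.
\end{exam}

The Gauss map behaves quite differently on Example~\ref{e:sturm}. The following is a special case of Theorem~\ref{t:small}.

\begin{prop}\label{p:sturm}
The closure of the $G$-orbit of every point of $X_\theta$ is countable. In particular $X_\theta$ contains no Gauss-transitive point.
\end{prop}

That Sturmian numbers have very large partial quotients is well known. The case $\rho=0$ goes back to B\"ohmer~\cite{Bo}, and Bugeaud and Laurent~\cite{BL} have described the continued fraction for every $\rho$. Their formulas offer another route to Proposition~\ref{p:sturm}. The proof given here needs no formula and uses only the complexity, which is what allows it to reach the exact threshold.

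Section~\ref{s:main} states the three theorems, proves the first, and deduces the third from a rigidity statement, Proposition~\ref{p:rigid}. Section~\ref{s:examples} constructs the examples showing that the threshold is sharp. Proposition~\ref{p:rigid} is proved in Section~\ref{s:proof}.

\section{Complexity and Gauss-transitive points}\label{s:main}

\begin{theo}\label{t:small}
Let $X$ be an infinite minimal $a$-set, and let $C$ be an integer with $p_X(n)\le n+C$ for all $n$. There is an $R=R(a,C)$ for which
\[
 \inf_{x\in X}\ \max\{c_{k+1}(x),\dots,c_{k+R}(x)\}\longrightarrow\infty\quad\text{as }k\to\infty .
\]
The closure of the $G$-orbit of every point of $X$ is countable.
\end{theo}

\begin{theo}\label{t:sharp}
For every function $\psi$ with $\psi(n)\to\infty$ there is an infinite minimal $a$-set $X$ with $p_X(n)\le n+\psi(n)$ for all large $n$, in which the Gauss-transitive points form a dense $G_\delta$ subset.
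\end{theo}

Beyond this threshold the existence of Gauss-transitive points is governed by the continued fractions themselves. Let $N_X(M,n)$ be the number of words in $\{1,\dots,M\}^n$ that occur as consecutive partial quotients of at least one point of $X$.

\begin{theo}\label{t:dich}
An infinite minimal $a$-set $X$ contains a Gauss-transitive point if and only if
\begin{equation}\label{e:growth}
 \limsup_{n\to\infty}\frac1n\log N_X(M,n)>0\quad\text{for some }M.
\end{equation}
\end{theo}

\begin{coro}
If one point of a minimal $a$-set has a bounded sequence of partial quotients with positive entropy, then some other point of the set is Gauss-transitive.
\end{coro}

The proof of Theorem~\ref{t:small} starts from the eventually periodic approximations used in~\cite{FM} and~\cite{AB}. When the complexity is $n+O(1)$ these are as good as the ones supplied by Dirichlet's theorem, at every scale. A long run of small partial quotients would produce three of them of comparable size, and the shape of their denominators does not allow this.

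\begin{proof}[Proof of Theorem~\ref{t:small}]
Since $X$ is closed and contains no periodic point, it has the following property.
\begin{itemize}
\item[(A)] For each $d\ge1$, the blocks of digits with period $d$ that occur in $X$ have bounded length.
\end{itemize}
Fix $x\in X$. We use the standard facts that $q_{j+2}\ge2q_j$ and that
\begin{equation}\label{e:best}
 |qx-p|>\frac1{2q_j}\quad\text{for all integers $p,q$ with }0<q<q_j .
\end{equation}
For $0\le m<n$ define the integer vector
\[
 w(m,n)=(Q,P)=\bigl(a^n-a^m,\ \lfloor a^nx\rfloor-\lfloor a^mx\rfloor\bigr).
\]
Then $Qx-P=\{a^nx\}-\{a^mx\}$, and
\begin{equation}\label{e:slide}
 w(m+1,n+1)=a\,w(m,n)\quad\text{if }s_{m+1}=s_{n+1}.
\end{equation}

Given $j\ge3$, let $N$ be the least integer with $a^N\ge q_j$. Two of the $N+C+1$ numbers $\{a^ix\}$, $0\le i\le N+C$, have the same first $N$ digits. So there are $0\le m<n\le N+C$ with
\begin{equation}\label{e:repeat}
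 s_i=s_{i+n-m}\quad\text{for }m<i\le m+N .
\end{equation}
The vector $w_j=w(m,n)=(Q,P)$ satisfies
\begin{equation}\label{e:size}
 |Qx-P|<\frac1{q_j},\qquad q_{j-2}\le Q<a^{C+1}q_j ,
\end{equation}
where the lower bound for $Q$ comes from~\eqref{e:best}.

Put $r=2\lceil(C+1)\log_2a\rceil+2$, so that $q_{j+r-2}\ge a^{C+1}q_j$. If $j'\ge j+r$, then $w_j$ and $w_{j'}$ are not proportional. Otherwise the primitive vector $(q,p)$ of which both are positive multiples would have
\[
 0<q<q_{j+r-2},\qquad |qx-p|<\frac1{q_{j'}}\le\frac1{2q_{j+r-2}},
\]
contrary to~\eqref{e:best}.

Let $R=2r+2$. Fix $M$, and suppose that $c_{k+1},\dots,c_{k+R}\le M$. We show that this is impossible once $k$ exceeds a bound depending only on $X$ and $M$. Implied constants depend only on $a$, $C$ and $M$.

Consider the vectors $w_j$ for $j=k+2$, $k+2+r$ and $k+2+2r$. Call them $w^{(1)},w^{(2)},w^{(3)}$, write $m_i,n_i,N_i$ for their parameters, and put $d_i=n_i-m_i$. Since $q_{k+R}\le(M+1)^Rq_k$, it follows from~\eqref{e:size} that
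\[
 n_i=\log_aq_k+O(1),\qquad N_i=\log_aq_k+O(1),
\]
and that the three determinants $\det(w^{(i)},w^{(i')})$ are $O(1)$. These determinants are non-zero integers, and they are, up to sign, the coefficients of a linear relation between the three vectors. Taking first coordinates,
\[
 \sum_{i=1}^3e_ia^{n_i}=\sum_{i=1}^3e_ia^{m_i},\qquad e_i\in\ZZ\setminus\{0\},\quad e_i=O(1).
\]
By~\eqref{e:repeat} and~(A), each $d_i$ tends to infinity with $k$, uniformly in $x$. For large $k$ the right-hand side is therefore smaller in modulus than $a^{\min n_i}$, which divides the left-hand side. Both sides vanish. This forces the two largest of the $m_i$ to differ by $O(1)$. After renumbering, $0\le m_2-m_1=O(1)$, and so $d_1-d_2=O(1)$.

If $d_1=d_2$, then \eqref{e:slide} and \eqref{e:repeat} give $w^{(2)}=a^{m_2-m_1}w^{(1)}$, which has been excluded. If $d_1\ne d_2$, then by~\eqref{e:repeat}
\[
 s_{i+d_1}=s_i=s_{i+d_2}\quad\text{for }m_2<i\le\min(m_1+N_1,m_2+N_2).
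\]
This is a block of length at least $\log_aq_k-O(1)$ with period $|d_1-d_2|=O(1)$, contradicting~(A) for large $k$. The first assertion follows.

Finally, any sequence of indices $k\to\infty$ has a subsequence along which, for some $i\le R$, the word $c_{k+1}\dots c_{k+i-1}$ is constant and $c_{k+i}\to\infty$. So every limit point of $(G^kx)_{k\ge0}$ is rational.
\end{proof}

For Theorem~\ref{t:dich} we follow Einsiedler and Kleinbock~\cite{EK} and~\cite{EFS} in making the geodesic flow and multiplication by $a$ into commuting maps of one homogeneous space. Let
\[
 H=\SL_2(\RR),\qquad L=\prod_{p\mid a}\SL_2(\QQ_p),\qquad K=\prod_{p\mid a}\SL_2(\ZZ_p),
\]
and embed $\Gamma=\SL_2(\ZZ[1/a])$ diagonally in $H\times L$. Put
\[
 Z=(H\times L)/\Gamma,\qquad Y=H/\SL_2(\ZZ).
\]
Thus $Y$ is the space of unimodular lattices in $\RR^2$. By strong approximation $\Gamma$ projects densely to $L$. Hence $K\backslash Z=Y$, and the quotient map $\pi\colon Z\to Y$ is proper and $H$-equivariant. Write
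\[
 g_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix}\in H,\qquad
 \n(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
 \beta=\begin{pmatrix}a^{-1}&0\\0&a\end{pmatrix}\in L .
\]
The element $\beta$ commutes with $H$. By {\bf the flow} we mean $(g_t)$, and entropy always refers to $g_1$.

\begin{prop}\label{p:rigid}
Let $F\subset Z$ be closed, with $\beta F=F$ and $g_tF=F$ for all $t$. If $\pi F$ contains a compact flow-invariant set of positive topological entropy, then $F=Z$.
\end{prop}

The set $F$ is not assumed to be compact, and this is the point that needs work. We also note here that the Haar measure is the only $H$-invariant probability measure on $Z$. Indeed, such a measure lifts to the product of the Haar measure of $H$ with a measure on $L$ invariant under the dense projection of $\Gamma$. So $H$ acts ergodically on $Z$, and by the Mautner phenomenon so does the flow.

\begin{proof}[Proof of Theorem~\ref{t:dich}]
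A Gauss-transitive point clearly gives~\eqref{e:growth}. Conversely, assume~\eqref{e:growth}. The set $X$ is the union of at most two minimal $a^2$-sets, and one of them, $X_0$, satisfies~\eqref{e:growth}.

We first recall the classical link with lattices. Let $\Lambda_x=\n(x)\ZZ^2$, the set of vectors $(q,qx-p)$. For $y,z\in[0,1]$ and $\epsilon=\pm1$, let $\Lambda(y,z,\epsilon)$ be the lattice spanned by
\[
 \Bigl(1,\frac{\epsilon z}{1+yz}\Bigr)\quad\text{and}\quad\Bigl(y,\frac{-\epsilon}{1+yz}\Bigr).
\]
The basis of $\Lambda_x$ given by two consecutive convergents shows that
\begin{equation}\label{e:code}
 g_{\log q_k}\Lambda_x=\Lambda\bigl([0;c_k,\dots,c_1],\,G^kx,\,(-1)^k\bigr).
\end{equation}
In the other direction, suppose that $g_t\Lambda_x$ is close to $\Lambda(\frac12,z,1)$, where $0<z<1$. Then $\Lambda_x$ has a basis $(q,qx-p)$, $(q',q'x-p')$ with $q>q'>0$ and with $-(qx-p)/(q'x-p')$ close to $z$. By~\cite[Theorem~172]{HW} the fractions $p'/q'$ and $p/q$ are consecutive convergents, so this ratio is a point of the $G$-orbit of $x$. It therefore suffices to find $x\in X_0$ for which $\{g_t\Lambda_x:t\ge0\}$ is dense in $Y$.

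Let $\Omega_Y$ be the set of all limits of sequences $g_{t_i}\Lambda_{x_i}$ with $x_i\in X_0$ and $t_i\to\infty$. It is closed and flow-invariant. We claim that it contains a compact invariant set of positive entropy.

Let $S\subset\{1,\dots,M\}^{\ZZ}$ be the subshift of sequences all of whose blocks occur in continued fractions of points of $X_0$. By compactness, for each $l$ there is an $l'$ with this property: in any word counted by $N_{X_0}(M,n)$, every block of length $l$ at distance at least $l'$ from the ends occurs in $S$. So~\eqref{e:growth} implies that $S$ has positive entropy. For $\sigma\in S$ put
\[
 \Lambda(\sigma,\epsilon)=\Lambda\bigl([0;\sigma_0,\sigma_{-1},\dots],[0;\sigma_1,\sigma_2,\dots],\epsilon\bigr).
\]
By~\eqref{e:code}, the closed set $S'=\{(\sigma,\epsilon):\Lambda(\sigma,\epsilon)\in\Omega_Y\}$ projects onto $S$. Flowing for time $\log[\sigma_1;\sigma_0,\sigma_{-1},\dots]$, which lies between two positive constants, shifts $\sigma$ and changes the sign of $\epsilon$. Thus a suspension flow over $S'$, of positive entropy, maps equivariantly onto a compact subset of $\Omega_Y$. The map is boundedly finite-to-one, because the lattices in a compact set have boundedly many bases of bounded size. The image therefore has positive entropy, which proves the claim.

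Next we lift to $Z$. Let
\[
 \Sigma=\Bigl(\RR\times\prod_{p\mid a}\QQ_p\Bigr)\Big/\ZZ[1/a],
\]
and define $\iota\colon\Sigma\to Z$ by $\iota(x,y)=(\n(x),\n(y))\Gamma$. Each $\xi\in\Sigma$ has a representative $(x,y)$ with $y\in\prod_{p\mid a}\ZZ_p$. The map $\xi\mapsto x\bmod1$ exhibits multiplication by $a^2$ on $\Sigma$ as the invertible extension of $T_{a^2}$, and $\pi\iota(\xi)=\Lambda_x$. Let $\widehat X\subset\Sigma$ be the invertible extension of $X_0$. It is minimal under multiplication by $a^2$. Since $(g_{\log a},\beta)\in\Gamma$,
\[
 \beta\,\iota(\xi)=g_{-\log a}\,\iota(a^2\xi).
\]
For $A\subset\widehat X$ let $\Omega(A)$ be the set of limits of sequences $g_{t_i}\iota(\xi_i)$ with $\xi_i\in A$ and $t_i\to\infty$. This set is closed and flow-invariant, the operation $\Omega$ commutes with finite unions, and $\beta\Omega(A)=\Omega(a^2A)$. As $\pi$ is proper, $\pi\Omega(\widehat X)=\Omega_Y$. Proposition~\ref{p:rigid} now gives $\Omega(\widehat X)=Z$.

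Let $A\subset\widehat X$ be open and non-empty. By minimality, finitely many sets $a^{2k}A$ cover $\widehat X$, so finitely many sets $\beta^k\Omega(A)$ cover $Z$. Hence $\Omega(A)$ has positive Haar measure, and by ergodicity of the flow it is all of $Z$. It follows that, for each non-empty open $W\subset Y$, the open set
\[
 \{\xi\in\widehat X: g_t\pi\iota(\xi)\in W\text{ for some }t\ge0\}
\]
is dense in $\widehat X$. Baire's theorem supplies the required point.
\end{proof}

The passage from positive entropy to a dense orbit in Theorem~\ref{t:dich} is the counterpart of the first step in Hochman's proof for two bases, and the last paragraph parallels~\cite[Proposition~1.6]{Ho}. His second step excludes zero entropy. Theorem~\ref{t:small} shows that this step has no counterpart for the Gauss map.

\section{Examples}\label{s:examples}

This section proves Theorem~\ref{t:sharp}. The sets are built from substitutions of the kind that arise in the study of very low complexity by Creutz and Pavlov~\cite{CP}. The arithmetic input is that the powers of $a$ are well spread modulo high powers of a fixed prime, as in the Stoneham--Korobov construction of normal numbers.

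The number $a^2+a+1$ is odd, larger than $3$, and not divisible by $9$. So it has a prime factor $\ell\ge5$, and $a$ has order $3$ modulo $\ell$. Let $\ell^f$ be the exact power of $\ell$ dividing $a^3-1$.

\begin{exam}\label{e:sharp}
Define words by $U_0=0$, $V_0=1$ and
\[
 U_{k+1}=U_k^{m_k}V_k,\qquad V_{k+1}=U_k^{m_k+3}V_k=U_k^3U_{k+1},
\]
and let $u_k,v_k$ be their lengths. The integers $m_k\ge2$ are chosen inductively. Each is taken in the residue class modulo $3\ell$ that keeps
\[
 u_k\equiv1\pmod{3\ell}\quad\text{for all }k,
\]
and large enough to meet two requirements stated below, both depending only on $\psi$ and the earlier choices. The words $U_k$ converge to an infinite word. It is uniformly recurrent, since it is a concatenation of copies of $U_{k+1}$ and $V_{k+1}$, each of which contains $U_k$. Let $X$ be the $T_a$-orbit closure of the number with these digits. Then $X$ is minimal.
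\end{exam}

We first estimate the complexity. Put $L_k=m_ku_k$, and let $L_k\le n\le L_{k+1}$. Successive copies of $V_{k+1}$ are separated by at least $m_{k+1}$ copies of $U_{k+1}$. So every block of length $n$ occurs in the two-sided word
\[
 \cdots U_{k+1}U_{k+1}\;U_k^3\;U_{k+1}U_{k+1}\cdots .
\]
Number the positions so that the displayed $U_k^3$ occupies $1,\dots,3u_k$. Up to position $L_k$, this word agrees with a periodic repetition of $U_{k+1}$, because $U_{k+1}$ and $U_k^3U_{k+1}$ both begin with $U_k^{m_k}$. From position $3u_k+1$ on it is again such a repetition. A periodic repetition has at most $u_{k+1}=L_k+v_k$ blocks of length $n$. Any other block starts at a position between $L_k+2-n$ and $3u_k$. Hence
\[
 p_X(n)\le n+3u_k+v_k\quad\text{for }L_k\le n\le L_{k+1}.
\]
The first requirement on $m_k$ is that $\psi(n)\ge3u_k+v_k$ for all $n\ge L_k$. It gives $p_X(n)\le n+\psi(n)$ for $n\ge L_0$.

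For a word $W$, let $[W]$ be the integer with base $a$ digits $W$, and put
\[
 \kappa_k=[U_kV_k]-[V_kU_k]=[U_k](a^{v_k}-1)-[V_k](a^{u_k}-1).
\]
Then $\kappa_0=1-a$. The words $U_{k+1}V_{k+1}$ and $V_{k+1}U_{k+1}$ have the common prefix $U_k^{m_k}$ and the common suffix $U_{k+1}$, with $V_kU_k^3$ and $U_k^3V_k$ respectively in between. Moving $V_k$ past one copy of $U_k$ at a time gives
\begin{equation}\label{e:kappa}
 \kappa_{k+1}=-a^{u_{k+1}}\bigl(1+a^{u_k}+a^{2u_k}\bigr)\kappa_k .
\end{equation}
Since $u_k\equiv1\pmod3$, the factor in brackets is divisible by $\ell$. So $\kappa_k\ne0$ and $\ell^k$ divides $\kappa_k$.

Now fix $k>f$, and drop the subscript $k$ from $U,V,u,v,\kappa$. Let $W$ be a non-empty suffix of $U$, of length $|W|$. Let $p/q$, in lowest terms, be the number with digits $WU^\infty$. Its denominator $q$ divides $a^{|W|}(a^u-1)$. The number with digits $WU^iVU^\infty$ is $p/q+\delta_i$, where
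\[
 \delta_i=-\frac{\kappa}{a^{|W|+iu+v}(a^u-1)} .
\]
The sign of $\delta_i$ does not depend on $i$, and
\[
 \frac1{q^2|\delta_i|}=\lambda a^{iu},\qquad\text{where }\lambda=\frac{a^{|W|+v}(a^u-1)}{q^2|\kappa|}.
\]

Choose $i_0$ so large that $|\delta_{i_0}|<1/(4q^2)$ and the denominator of $\lambda a^{i_0u}$ is coprime to $a$. Write this number in lowest terms as $B/(\ell^eD)$ with $\ell\nmid D$. Since $\ell$ does not divide $a(a^u-1)$, we have $e\ge k$. By~\eqref{e:kappa}, every prime factor of $D$ divides $a^{n_0}-1$, where $n_0=3u_0u_1\cdots u_k$.

Put $h=n_0D$. Then $a^h\equiv1\pmod D$. Also $hu$ is divisible by $3$ and not by $\ell$, so the exact power of $\ell$ dividing $a^{hu}-1$ is $\ell^f$. As $\ell$ is odd, $a^{hu}$ generates the group of residues modulo $\ell^e$ that are congruent to $1$ modulo $\ell^f$. It follows that, for $0\le t<\ell^e$, the integers $a^{thu}-1$ represent every multiple of $\ell^fD$ modulo $\ell^eD$. Therefore the numbers
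\begin{equation}\label{e:spread}
 \lambda a^{iu},\qquad i=i_0+th,\quad 0\le t<\ell^e,
\end{equation}
fill out a coset of $\ell^{f-e}\ZZ$ modulo $1$.

The second requirement on $m_k$, imposed for $k>f$, concerns the finitely many suffixes $W$ and the finitely many $i$ in~\eqref{e:spread}. We ask that $m_k>i$, and that for every number $x$ whose digits begin with $WU^iVU^{m_k}$, the difference $x-p/q$ has the same sign as $\delta_i$ and satisfies
\[
 \Bigl|x-\frac pq\Bigr|<\frac1{2q^2},\qquad
 \Bigl|\frac1{q^2|x-p/q|}-\lambda a^{iu}\Bigr|<\ell^{-k}.
\]
This holds for all large $m_k$ by continuity. There are such points $x$ in $X$, because $WU^iVU^{m_k}$ is a suffix of $U^{m_k}VU^{m_k}$, which occurs in $U_{k+2}$. For these points, the values of $1/(q^2|x-p/q|)$ modulo $1$ meet every arc of length $3\ell^{f-k}$. Since $k$ is arbitrary, this shows in particular that $X$ is infinite, so its points are irrational.

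By Legendre's criterion, $p/q$ is a convergent $p_j/q_j$ of each such $x$. The next complete quotient is $1/(q^2|x-p/q|)-q_{j-1}/q$, so
\[
 G^{j+1}x\equiv\frac1{q^2|x-p/q|}-\frac{q_{j-1}}q\pmod1 .
\]
Here $q_{j-1}$ is determined modulo $q$ by $p/q$ and the sign of $x-p/q$. Hence, for every suffix $W$ of $U_k$ and every open interval $I\subset(0,1)$ of length greater than $3\ell^{f-k}$, there is a point of $X$ whose digits begin with $W$ and whose $G$-orbit meets $I$.

Every block occurring in $X$ is a prefix of a suffix of $U_k$ for all large $k$. So, for each non-empty open interval $I$, the points of $X$ whose $G$-orbit meets $I$ are dense in $X$. They form an open subset of $X$, since the iterates of $G$ are continuous at irrational points. Baire's theorem completes the proof of Theorem~\ref{t:sharp}.

\section{Proof of Proposition~\ref{p:rigid}}\label{s:proof}

Three known results are used.

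\begin{itemize}
\item[(I)] If a flow-invariant ergodic probability measure on $Z$ has positive entropy, then its conditional measures along the orbits of $\{\n(s):s\in\RR\}\subset H$ are almost surely non-atomic. This is the standard relation between entropy and leafwise measures; see~\cite[Section~7]{EL}.

\item[(II)] If flow-invariant probability measures $\mu_i$ on $Y$ converge weakly to a probability measure $\mu$, then $h(\mu)\ge\limsup h(\mu_i)$. This is the case without loss of mass of the main theorem of~\cite{EKP}.

\item[(III)] Let $\mu$ be a flow-invariant probability measure on $Z$, almost all of whose ergodic components have positive entropy. Suppose that $\mu$ is $L$-recurrent: for each Borel set $E$ and almost every $z\in E$, the set $\{l\in L:lz\in E\}$ is unbounded. Then $\mu$ is $H$-invariant. This is Lindenstrauss's theorem~\cite[Theorem~1.1]{Li}, which applies because $\Gamma\cap L$ is trivial.
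\end{itemize}

Note also that $\pi$ preserves the entropy of flow-invariant measures, because $Z$ is an inverse limit of finite covers of $Y$.

The hypothesis and the properness of $\pi$ give a compact flow-invariant subset of $F$ with positive entropy. By the variational principle, $F$ carries a flow-invariant ergodic probability measure $\nu$ with $h(\nu)>0$. The measures $\beta^n_*\nu$ are again flow-invariant, are supported on $F$, and have the same entropy. We claim that they form a tight family.

Small positive entropy does not by itself prevent escape of mass. What prevents it here is that all these measures have the same conditional measures along horocycles. We combine this with the observation, familiar from~\cite{ELMV}, that an orbit has no freedom of choice while it is climbing into the cusp.

Use the maximum norm on $\RR^2$. For $0<\eta<1$ define
\begin{align*}
 Y_\eta&=\{\Lambda\in Y:\text{some }w\in\Lambda\setminus\{0\}\text{ has }\|w\|<\eta/4\},\\
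 E_\eta&=\{\Lambda\in Y:\text{some }w\in\Lambda\setminus\{0\}\text{ has }|w_1|<1/4,\ |w_2|\le\eta|w_1|\}.
\end{align*}
By Mahler's criterion $Y\setminus Y_\eta$ is compact. Recall that any two vectors of norm less than $1/2$ in a unimodular lattice are proportional.

The first step is to show that
\begin{equation}\label{e:four}
 \mu(Y_\eta)\le4\mu(E_\eta)
\end{equation}
for every flow-invariant probability measure $\mu$ on $Y$. By Poincar\'e recurrence, almost every $\Lambda$ has no non-zero vector on a coordinate axis. For a primitive vector $w$ of such a lattice, put $\rho=|w_1w_2|^{1/2}$. There is a time $t_0$ such that the coordinates of $g_{t_0-\tau}w$ have moduli $\rho e^{\tau}$ and $\rho e^{-\tau}$ for all $\tau$. The times at which $\|g_tw\|<1/4$, if there are any, form an interval centred at $t_0$ of length $2T$, where $T=\log(1/(4\rho))$. The intervals belonging to different pairs $\pm w$ are disjoint.

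Every visit to $Y_\eta$ takes place within one of these intervals for which $\rho<\eta/4$, that is, $T>\log(1/\eta)$. In such an interval, the lattice $g_{t_0-\tau}\Lambda$ lies in $E_\eta$ whenever
\[
 \tfrac12\log(1/\eta)\le\tau<T ,
\]
and these times make up at least a quarter of the interval. The ergodic theorem, applied along times tending to infinity that lie in none of the intervals, now gives~\eqref{e:four}.

The second step is to bound the measure of $E_\eta$. Partition $Z$ into countably many Borel sets, each contained in a flow box for $\{\n(s)\}$ with plaques of length at most one, and disintegrate $\nu$ along the plaques. By~(I) this expresses $\nu$ in the form
\[
 \int\phi\,d\nu=\int\!\!\int_0^1\phi\bigl(\n(s)z_\omega\bigr)\,d\nu_\omega(s)\,d\mathbb P(\omega),
\]
where $\mathbb P$ is a probability measure, $z_\omega\in Z$, and each $\nu_\omega$ is a non-atomic probability measure on $[0,1]$. Since $\beta$ commutes with $H$, the measure $\beta^n_*\nu$ has the same description, with the same $\nu_\omega$ and with $\beta^nz_\omega$ in place of $z_\omega$.

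Let $\Lambda\in Y$ be arbitrary. Suppose that $0\le s\le1$ and that $\n(s)\Lambda\in E_\eta$ on account of the vector $\n(s)w$, where $w\in\Lambda$. Then
\[
 \|w\|<1/2,\qquad w_1\neq0,\qquad |s+w_2/w_1|\le\eta .
\]
The slope $w_2/w_1$ is the same for all such $w$, so the possible values of $s$ lie in a single interval of length $2\eta$. Taking $\Lambda=\pi(\beta^nz_\omega)$, we obtain
\[
 \pi_*\beta^n_*\nu(E_\eta)\le\int\sup_{|I|=2\eta}\nu_\omega(I)\,d\mathbb P(\omega),
\]
the supremum being over intervals. The right-hand side is independent of $n$, and tends to zero with $\eta$ because the measures $\nu_\omega$ have no atoms. Together with~\eqref{e:four} and the properness of $\pi$, this proves tightness.

A subsequence of the averages
\[
 \frac1N\sum_{n=0}^{N-1}\beta^n_*\nu
\]
therefore converges to a probability measure $\mu$ on $F$, invariant under the flow and under $\beta$. Each average has entropy $h(\nu)$. Applying~(II) to the images under $\pi$ gives $h(\mu)\ge h(\nu)>0$.

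Let $\mu_+$ be the normalized restriction of $\mu$ to the set of points whose ergodic component for the flow has positive entropy. This set has positive measure. It is invariant under $\beta$ up to a null set, since $\beta$ preserves $\mu$ and commutes with the flow. So $\mu_+$ is $\beta$-invariant. As the powers of $\beta$ leave every compact subset of $L$, Poincar\'e recurrence shows that $\mu_+$ is $L$-recurrent. By~(III) it is $H$-invariant, and hence is the Haar measure of $Z$. Since it is carried by the closed set $F$, we conclude that $F=Z$. \qed

\section{Remarks}

The examples in Theorem~\ref{t:small} fail to be Gauss-transitive because their partial quotients are too large. Whether failure can also occur with uniformly bounded partial quotients is, for a prime base $p$, the $p$-adic Littlewood conjecture. Indeed, if $q\|qy\|\ge c>0$ for all $q\ge1$ and all $y$ in a $p$-set, where $\|\cdot\|$ now denotes distance to the nearest integer, then $q|q|_p\|qx\|\ge c$ for each of its points. Conversely, the orbit closure of a counterexample to that conjecture is such a $p$-set (see~\cite{BPZ}). Nothing here decides this.

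Theorem~\ref{t:dich} reduces the search for a Gauss-transitive point to a counting problem, but the count may be hard to carry out for a given set. We do not know, for instance, whether~\eqref{e:growth} holds for the $2$-set generated by the Thue--Morse number. More generally, does every infinite minimal $a$-set with $p_X(n)-n$ unbounded contain a Gauss-transitive point? By the previous paragraph and Theorem~\ref{t:small}, a positive answer would imply the $p$-adic Littlewood conjecture.

\end{document}
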